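\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{remarks}[proposition]{Remarks}

\begin{document}
\title[Gevrey smoothing by a maximum principle]{Gevrey smoothing for the
homogeneous non-cutoff Boltzmann and Kac equations for Maxwellian molecules
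by a maximum principle in Fourier space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbaroux, Hundertmark, Ried and Vugalter proved that weak solutions of the
homogeneous Boltzmann and Kac equations for Maxwellian molecules, with an
angular singularity of order $1+2\nu$, enter the Gevrey class $G^{1/(2\nu)}$
instantly. For $\nu$ close to one their result requires moments of order
higher than two. We give a short and elementary proof which works for all
$0<\nu<1$, in all dimensions, and needs only finite mass, energy and entropy.
It consists in comparing the Fourier transform of the solution with one
explicit barrier.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Grazing collisions make the non-cutoff Boltzmann operator act like a diffusion
of fractional order $2\nu$, where $\nu\in(0,1)$ measures the strength of the
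angular singularity; see \textsc{Alexandre, Desvillettes, Villani} and
\textsc{Wennberg} \cite{ADVW00}. The model for this diffusion is
$\partial_t h+(-\Delta)^\nu h=0$, whose solutions with integrable data obey
\[
  |\hat h(t,\eta)|\le \|h_0\|_{L^1}\,e^{-t(2\pi|\eta|)^{2\nu}} .
\]
In the terminology of Definition~\ref{def:gevrey} below, they lie in the Gevrey
class $G^{\frac1{2\nu}}$ as soon as $t>0$. The analogous statement for the
nonlinear equation was formulated in \cite{BHRV17}, following
\textsc{Desvillettes} and \textsc{Wennberg} \cite{DW04}.

\begin{conjecture*}[Gevrey smoothing]
Finite mass, energy and entropy of the initial datum suffice for every weak
solution of the homogeneous non-cutoff Boltzmann equation to lie in
$G^{\frac1{2\nu}}(\R^d)$ at all positive times.
\end{conjecture*}

For Maxwellian molecules, \textsc{Barbaroux, Hundertmark, Ried} and
\textsc{Vugalter} \cite{BHRV17} established this when
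$\nu\le\log(9/5)/\log2\approx0.848$. For larger $\nu$ they reached the same
class if the initial datum has a finite moment of integer order
$m\ge\frac{2^\nu-1}{2(2-2^\nu)}$, and the class $G^{\frac{\log2}{2\log(9/5)}}$
without this assumption. The purpose of this paper is a much simpler proof,
which also removes the moment condition.

\begin{theorem*}
For Maxwellian molecules the conjecture holds for all $0<\nu<1$ and $d\ge1$.
In fact, there are $a,\beta>0$ such that
\[
  |\hat f(t,\eta)|\le\|f_0\|_{L^1}
  \exp\bigl(-\min\{a|\eta|^2,\ \beta t|\eta|^{2\nu}\}\bigr)
  \qquad\text{for all } t\ge0,\ \eta\in\R^d .
\]
\end{theorem*}

\begin{enumerate}
\item The precise statements are Theorem~\ref{thm:main} and
Corollary~\ref{cor:gevrey}. The case $d=1$ is the Kac equation.
\item Up to constants, the second entry of the minimum is the decay for the
fractional heat equation. The first entry cannot be omitted, because
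Maxwellians are stationary solutions.
\item The proof is self-contained. It uses neither a sub-elliptic or commutator
estimate, nor $H^\infty$ smoothing, propagation of moments or uniqueness of
solutions.
\end{enumerate}

\subsection{The Boltzmann and Kac models without cutoff}\label{ssec:models}

We consider
\begin{equation}\label{eq:cauchy}
  \partial_tf=Q(f,f),\qquad f|_{t=0}=f_0,
\end{equation}
on $\R^d$. For $d\ge2$, $Q$ is the Boltzmann operator for Maxwellian molecules,
\begin{gather*}
  Q(f,f)(v)=\int_{\R^d}\int_{\Sp^{d-1}}b(\cos\theta)
  \bigl(f(v_*')f(v')-f(v_*)f(v)\bigr)\dd\sigma\dd v_*,\\
  v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v_*'=v+v_*-v' .
\end{gather*}
Here $\theta$ is the angle between $\sigma$ and $v-v_*$. After the usual
symmetrisation, the kernel $b\ge0$ is supported in $0\le\theta\le\frac\pi2$.
For $d=1$, $Q$ is the Kac operator. Its collisions are the rotations of the
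pair $(v,v_*)$ by an angle in $[-\frac\pi2,\frac\pi2]$, weighted with an even
kernel $b_1\ge0$.

The following notation lets us treat both models at once. For $d\ge2$ we write
\[
  \sigma=\cos\theta\,\frac{v-v_*}{|v-v_*|}+\sin\theta\,\omega,\qquad
  B(\theta):=|\Sp^{d-2}|\sin^{d-2}\theta\;b(\cos\theta),
\]
where $\omega$ is a unit vector orthogonal to $v-v_*$ and $|\Sp^0|=2$. For
$d=1$ we put
\[
  v'=v\cos\theta-\omega v_*\sin\theta,\quad\omega\in\{-1,1\},\qquad
  B(\theta):=2b_1(\theta).
\]
Throughout, $\theta\in(0,\frac\pi2]$, and $\mathrm{d}\omega$ is the uniform
\emph{probability} measure on the range of $\omega$. Our assumptions on the
kernel are the \emph{singularity condition}
\begin{equation}\label{eq:singular}
  B(\theta)\ge\kappa\,\theta^{-1-2\nu}\quad\text{for }0<\theta\le\theta_0,
\end{equation}
with some $0<\nu<1$, $\kappa>0$ and $0<\theta_0\le1$, and the
\emph{integrability condition}
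\begin{equation}\label{eq:integrable}
  \int_0^{\pi/2}\theta^2B(\theta)\dd\theta<\infty .
\end{equation}
All kernels treated in \cite{BHRV17} satisfy both.

The initial datum is a function $f_0\ge0$, $f_0\not\equiv0$, in
$L^1_2(\R^d)\cap L\log L(\R^d)$, that is,
$\int f_0\,(1+|v|^2+\log(1+f_0))\dd v<\infty$. We set
\[
  M:=\int_{\R^d}f_0\dd v,\qquad E:=\int_{\R^d}|v|^2f_0\dd v,\qquad
  H(f):=\int_{\R^d}f\log f\dd v .
\]

\begin{definition}[Weak solutions]\label{def:weak}
A measurable function $f\ge0$ on $[0,\infty)\times\R^d$ is a weak solution of
\eqref{eq:cauchy} if the following holds for every $t\ge0$.
\begin{enumerate}[label=(\roman*)]
\item $\int f(t,v)\dd v=M$, $\int|v|^2f(t,v)\dd v\le E$, and
$H(f(t,\cdot))\le H(f_0)$.
\item For all $\varphi\in\mathcal C_0^\infty(\R^d)$,
\begin{equation}\label{eq:weak}
  \int_{\R^d}f(t,v)\varphi(v)\dd v-\int_{\R^d}f_0(v)\varphi(v)\dd v
  =\int_0^t\langle Q(f,f)(\tau,\cdot),\varphi\rangle\dd\tau,
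\end{equation}
where
\begin{equation}\label{eq:weakQ}
  \langle Q(f,f),\varphi\rangle:=\int_0^{\pi/2}B(\theta)\int_{\R^{2d}}f(v)f(v_*)
  \Bigl(\int\bigl(\varphi(v')-\varphi(v)\bigr)\dd\omega\Bigr)
  \dd v\dd v_*\dd\theta .
\end{equation}
\end{enumerate}
\end{definition}

\begin{remark}
As is standard, the $\omega$-integral is taken first. It is of order
$\theta^2$, see \eqref{eq:taylor}, and the remaining integrals converge
absolutely. For $d\ge2$ the substitution
$(v,v_*,\omega)\mapsto(v_*,v,-\omega)$ exchanges $v'$ and $v_*'$, so
\eqref{eq:weakQ} agrees with the symmetric form containing
$\frac12(\varphi(v')+\varphi(v_*')-\varphi(v)-\varphi(v_*))$. Hence every weak
solution in the sense of \cite[Definition~1.2]{BHRV17} is one in the above
sense. For existence see \cite{Ark81,Des95,Vil98}.
\end{remark}

\subsection{Regularity of weak solutions}\label{ssec:regularity}

We use $\hat f(\eta)=\int f(v)e^{-2\pi\I v\cdot\eta}\dd v$ and
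$\langle\eta\rangle=(1+|\eta|^2)^{1/2}$.

\begin{definition}\label{def:gevrey}
For $s>0$, the Gevrey class $G^s(\R^d)$ consists of the functions $f$ such that
$e^{\epsilon\langle\cdot\rangle^{1/s}}\hat f\in L^2(\R^d)$ for some
$\epsilon>0$. Its elements are analytic if $s=1$, and are called ultra-analytic
if $s<1$.
\end{definition}

The study of smoothing by grazing collisions began with \textsc{Desvillettes}'
work on the Kac equation \cite{Des95}. For Maxwellian molecules, $H^\infty$
regularity of weak solutions was shown by \textsc{Alexandre} and
\textsc{El Safadi} \cite{AE05}, and for measure valued data by
\textsc{Morimoto} and \textsc{Yang} \cite{MY15}. Gevrey smoothing was obtained
for the linearised equation by \textsc{Morimoto, Ukai, Xu} and \textsc{Yang}
\cite{MUXY09}. For the nonlinear equation, and with classes larger than the
conjectured one, it was obtained by \textsc{Lekrine} and \textsc{Xu}
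\cite{LX09} and \textsc{Glangetas} and \textsc{Najeme} \cite{GN13} in the Kac
and radially symmetric cases, and by \textsc{Zhang} and \textsc{Yin}
\cite{ZY13} in three dimensions. For recent results on inhomogeneous solutions
near equilibrium we refer to \textsc{Li, Liu} and \textsc{Wang} \cite{LLW26}.

The proof in \cite{BHRV17} is an $L^2$ estimate with exponential Fourier
weights. The resulting commutator is controlled by a pointwise bound on
$\hat f$. This bound is recovered from the $L^2$ bound by Kolmogorov--Landau
inequalities, within an induction over frequency scales. The passage from $L^2$
to $L^\infty$ loses a power of the weight, and this loss causes the restriction
linking $\nu$ and $m$. We work with pointwise bounds only, so no loss occurs.

The work closest in method to ours is that of \textsc{Desvillettes, Furioli}
and \textsc{Terraneo} \cite{DFT09} on \emph{propagation} of Gevrey regularity.
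Using Wild sums, they show that a bound $|\hat f|\le Me^{-\Phi}$ persists if it
holds initially. Their $\Phi$ is independent of time, quadratic at low
frequencies, and a concave function of $|\eta|^2$ at high frequencies. The shape
of our barrier and the use of its subadditivity come from their paper;
concavity of the weight is also central in \cite{BHRV17}. The two estimates in
Section~\ref{ssec:low} are those behind the coercivity bound of
\cite[Section~6]{ADVW00}. Maximum principles in the velocity variable have been
applied to the Boltzmann equation by \textsc{Gamba, Panferov} and
\textsc{Villani} \cite{GPV09} and by \textsc{Silvestre} \cite{Sil16}. What we
add is the observation that the estimates of \cite{ADVW00} can be used at a
single point of contact in Fourier space. There they allow a barrier like that
of \cite{DFT09} to start from $\Phi=0$ and grow with time.

\begin{theorem}[Pointwise decay in Fourier space]\label{thm:main}
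Let $d\ge1$ and $0<\nu<1$, and assume \eqref{eq:singular} and
\eqref{eq:integrable}. Let $f$ be a weak solution of \eqref{eq:cauchy} with
initial datum $0\le f_0\in L^1_2(\R^d)\cap L\log L(\R^d)$, $f_0\not\equiv0$.
Then
\begin{equation}\label{eq:main}
  |\hat f(t,\eta)|\le M\exp\bigl(-\min\{a|\eta|^2,\ \beta t|\eta|^{2\nu}\}\bigr)
  \qquad\text{for all }t\ge0,\ \eta\in\R^d .
\end{equation}
The constant $a>0$ depends only on $d,M,E,H(f_0)$, and $\beta>0$ depends only on
these and on $\nu,\kappa,\theta_0$.
\end{theorem}

\begin{corollary}[Gevrey smoothing]\label{cor:gevrey}
Under the same assumptions, with $K:=\min\{a,\beta\}$,
\begin{equation}\label{eq:uniform}
  \sup_{t\ge0}\,\sup_{\eta\in\R^d}
  e^{K\min\{t,1\}\langle\eta\rangle^{2\nu}}|\hat f(t,\eta)|\le Me^{2K},
\end{equation}
and $f(t,\cdot)\in G^{\frac1{2\alpha}}(\R^d)$ for all $t>0$ and all
$0<\alpha\le\nu$.
\end{corollary}

\begin{remarks}
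\begin{enumerate}[label=(\roman*)]
\item Corollary~\ref{cor:gevrey} contains the main theorem of \cite{BHRV17},
its precise versions (Theorems~1.6, 1.8, 1.9, 1.11 and 3.1--3.3 there), and the
uniform bound of Corollary~3.5 there. The restrictions on $\alpha$ in terms of
$m$ and $d$ disappear, and $b$ need not be bounded away from $\theta=0$.
\item Weak solutions are thus analytic for $\nu=\frac12$ and ultra-analytic for
$\nu>\frac12$. To our knowledge, the endpoint $\alpha=\nu$ is new for general
data of finite energy when $\nu>\log(9/5)/\log2$.
\end{enumerate}
\end{remarks}

The proof of Theorem~\ref{thm:main} runs as follows. In Fourier space a
collision splits a frequency $\eta$ into two frequencies $\eta^\pm$ with
$|\eta^+|^2+|\eta^-|^2=|\eta|^2$.
\begin{enumerate}[label=(\arabic*)]
\item For $|\eta|\le1$, the bounds on mass, energy and entropy already give
\eqref{eq:main} for all times, with room to spare.
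\item At a first point where $|\hat f|$ touches the barrier, no collision can
increase $|\hat f|$, because the exponent in \eqref{eq:main} is subadditive
under the splitting.
\item By (1), the collisions with $|\eta^-|\le1$ strictly decrease $|\hat f|$
there, at a total rate of order $|\eta|^{2\nu}$. For small $\beta$ the barrier
decreases more slowly than this, so it cannot have been reached.
\end{enumerate}

\section{Gevrey regularity and (ultra-)analyticity by a maximum principle}

From now on, $f$ is a weak solution as in Theorem~\ref{thm:main}.

\subsection{Fourier reformulation of the equation}\label{ssec:fourier}

Let $\eta\ne0$. For $d\ge2$ and a unit vector $\omega$ orthogonal to $\eta$, set
\[
  \eta^\pm:=\frac{\eta\pm|\eta|\sigma}2,\qquad
  \sigma=\cos\theta\,\frac\eta{|\eta|}+\sin\theta\,\omega .
\]
For $d=1$ set $\eta^+:=\eta\cos\theta$ and $\eta^-:=-\omega\eta\sin\theta$. Then
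$|\eta^-|$ equals $|\eta|\sin\frac\theta2$, respectively $|\eta|\sin\theta$. In
both cases it is independent of $\omega$, and
\begin{equation}\label{eq:geometry}
  |\eta^+|^2+|\eta^-|^2=|\eta|^2,\qquad
  \frac{\theta|\eta|}\pi\le|\eta^-|\le\theta|\eta| .
\end{equation}

\begin{proposition}[Bobylev identity]\label{prop:bobylev}
The function $\hat f$ is continuous on $[0,\infty)\times\R^d$. For each
$\eta\ne0$ it is continuously differentiable in $t$, and
\begin{equation}\label{eq:bobylev}
  \partial_t\hat f(t,\eta)=\int_0^{\pi/2}B(\theta)
  \Bigl(\int\bigl(\hat f(t,\eta^+)\hat f(t,\eta^-)-M\hat f(t,\eta)\bigr)
  \dd\omega\Bigr)\dd\theta,
\end{equation}
where the $\theta$-integral converges absolutely.
\end{proposition}

This identity is classical \cite{Bob88,Des95}. Appendix~\ref{app:bobylev}
derives it from Definition~\ref{def:weak}.

\subsection{Low frequencies and grazing collisions}\label{ssec:low}

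The next two lemmas are versions of estimates in \cite[Section~6]{ADVW00}. We
include their proofs.

\begin{lemma}[Low frequency bound]\label{lem:gap}
We have $|\hat f(t,\eta)|<M$ for all $t\ge0$ and $\eta\ne0$. Moreover, there is
$a\in(0,1]$, depending only on $d,M,E,H(f_0)$, such that
\begin{equation}\label{eq:gap}
  |\hat f(t,\eta)|\le Me^{-2a|\eta|^2}\qquad\text{for all }t\ge0,\ |\eta|\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$, which we omit from the notation, and $\eta\ne0$. Choose $y\in\R$ with
$|\hat f(\eta)|=e^{2\pi\I y}\hat f(\eta)$, and let
$\delta(v)\in[0,\frac12]$ be the distance from $v\cdot\eta-y$ to $\Z$. Then
\begin{equation}\label{eq:delta}
  M-|\hat f(\eta)|=\int_{\R^d}f(v)\bigl(1-\cos(2\pi\delta(v))\bigr)\dd v
  \ge8\int_{\R^d}f(v)\,\delta(v)^2\dd v .
\end{equation}
Since $\delta>0$ almost everywhere, the first claim follows.

Now let $|\eta|\le1$. The inequality $-x\log x\le x|v|^2+e^{-|v|^2}$, valid for
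all $x\ge0$, gives $\int f\log_+f\dd v\le L:=H(f_0)+E+\pi^{d/2}$. Therefore
\begin{equation}\label{eq:equi}
  \int_Sf\dd v\le N|S|+\frac L{\log N}
  \qquad\text{for all measurable $S\subset\R^d$ and }N>1 .
\end{equation}
Fix $R$ and $N$ so large that $E/R^2\le M/4$ and $L/\log N\le M/8$. For
$0<\epsilon\le\frac12$ consider
\[
  S:=\{v:\ |v|\le R,\ \delta(v)\le\epsilon|\eta|\}.
\]
It is covered by the slabs $\{|v\cdot\eta-y-n|\le\epsilon|\eta|\}$ with $n\in\Z$
and $|y+n|\le R+1$. There are at most $2R+3$ of them, each of width
$2\epsilon$, so $|S|\le2\epsilon(2R+3)(2R)^{d-1}$. Choose $\epsilon$,
independently of $t$ and $\eta$, so small that this bound is at most $M/(8N)$.

By \eqref{eq:equi} and Chebyshev's inequality, each of the sets $S$ and
$\{|v|>R\}$ carries mass at most $M/4$. Outside their union we have
$\delta>\epsilon|\eta|$. Thus \eqref{eq:delta} yields
$|\hat f(\eta)|\le M(1-4\epsilon^2|\eta|^2)$, and \eqref{eq:gap} holds with
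$a=2\epsilon^2$.
\end{proof}

\begin{lemma}[Contribution of grazing collisions]\label{lem:grazing}
Let $|\eta|\ge1$. Then $|\eta^-|\le1$ for $\theta\le\theta_0/|\eta|$, and
\[
  \int_0^{\theta_0/|\eta|}B(\theta)\,|\eta^-|^2\dd\theta\ge c_B|\eta|^{2\nu},
  \qquad c_B:=\frac{\kappa\,\theta_0^{2-2\nu}}{\pi^2(2-2\nu)} .
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:geometry} and $\theta_0\le1$. By
\eqref{eq:singular} and \eqref{eq:geometry}, the integrand is at least
$\kappa\pi^{-2}|\eta|^2\theta^{1-2\nu}$, and integration gives the second.
\end{proof}

\subsection{The barrier argument}\label{ssec:barrier}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $a$ from Lemma~\ref{lem:gap}, put $\beta:=\frac14Mac_B$, and define the
continuous functions
\[
  \Phi(t,\eta):=\min\{a|\eta|^2,\ \beta t|\eta|^{2\nu}\},\qquad
  u(t,\eta):=\frac1M\,e^{\Phi(t,\eta)}|\hat f(t,\eta)| .
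\]
We have to show that $u\le1$. Since $\Phi(t,\eta)/|\eta|^2$ is a non-increasing
function of $|\eta|$, we have
$\Phi(t,\eta^\pm)\ge\Phi(t,\eta)|\eta^\pm|^2/|\eta|^2$. Adding these two
inequalities and using \eqref{eq:geometry} gives
\begin{equation}\label{eq:subadd}
  \Phi(t,\eta)\le\Phi(t,\eta^+)+\Phi(t,\eta^-).
\end{equation}
Also, \eqref{eq:gap} and $\Phi\le a|\eta|^2$ imply
\begin{equation}\label{eq:low}
  u(t,\eta)\le e^{-a|\eta|^2}\le1-\frac a2|\eta|^2
  \qquad\text{for all }t\ge0,\ |\eta|\le1 .
\end{equation}

\smallskip
\emph{Step 1: The first point of contact.}
Suppose that $u(T,\zeta)>1$ for some $T$ and $\zeta$. By \eqref{eq:low},
$\Lambda:=|\zeta|>1$. The set
\[
  \{(t,\eta):\ 0\le t\le T,\ 1\le|\eta|\le\Lambda,\ u(t,\eta)\ge1\}
\]
is compact and non-empty. Let $(t_0,\eta)$ be a point of it with the smallest
time coordinate. Since $\Phi(0,\cdot)=0$, the first claim of
Lemma~\ref{lem:gap} shows that $t_0>0$. By the minimality of $t_0$, continuity,
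and \eqref{eq:low},
\begin{equation}\label{eq:contact}
  u\le1\ \text{ on }[0,t_0]\times\{|\xi|\le\Lambda\},\qquad u(t_0,\eta)=1 .
\end{equation}
In particular $\hat f(t_0,\eta)\ne0$, so $\ell(t):=\log|\hat f(t,\eta)|$ is
differentiable near $t_0$. For $t<t_0$ close to $t_0$, \eqref{eq:contact} gives
\[
  \ell(t_0)-\ell(t)\ge\Phi(t,\eta)-\Phi(t_0,\eta)\ge-\beta(t_0-t)|\eta|^{2\nu}.
\]
Hence
\begin{equation}\label{eq:lower}
  \ell'(t_0)\ge-\beta|\eta|^{2\nu}.
\end{equation}

\smallskip
\emph{Step 2: The equation at the point of contact.}
All functions are now evaluated at time $t_0$. As $|\eta^\pm|\le\Lambda$, we
obtain from \eqref{eq:subadd} and \eqref{eq:contact} that
\[
  \left|\frac{\hat f(\eta^+)\hat f(\eta^-)}{\hat f(\eta)}\right|
  =M\,u(\eta^+)\,u(\eta^-)\,e^{\Phi(\eta)-\Phi(\eta^+)-\Phi(\eta^-)}
  \le M\,u(\eta^-).
\]
Divide \eqref{eq:bobylev} by $\hat f(\eta)$ and take real parts. This gives
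\[
  \ell'(t_0)=\operatorname{Re}\frac{\partial_t\hat f(\eta)}{\hat f(\eta)}
  \le-M\int_0^{\pi/2}B(\theta)\int\bigl(1-u(\eta^-)\bigr)\dd\omega\dd\theta .
\]
The integrand is non-negative by \eqref{eq:contact}, so we may discard the
angles $\theta>\theta_0/|\eta|$. For the remaining ones $|\eta^-|\le1$, and
\eqref{eq:low} and Lemma~\ref{lem:grazing} yield
\[
  \ell'(t_0)\le-\frac{Ma}2\int_0^{\theta_0/|\eta|}B(\theta)\,|\eta^-|^2\dd\theta
  \le-\frac{Mac_B}2|\eta|^{2\nu}=-2\beta|\eta|^{2\nu}.
\]
This contradicts \eqref{eq:lower}. Thus $u\le1$ everywhere.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gevrey}]
Let $\tau:=\min\{t,1\}$. For $|\eta|\ge1$ we have
$\Phi(t,\eta)\ge K\tau|\eta|^{2\nu}$. Since
$\langle\eta\rangle^{2\nu}\le1+|\eta|^{2\nu}$, it follows that
$\Phi(t,\eta)\ge K\tau(\langle\eta\rangle^{2\nu}-2)$ for every $\eta\in\R^d$.
So \eqref{eq:main} implies \eqref{eq:uniform}. For $t>0$ and $0<\alpha\le\nu$ we
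conclude that
\[
  e^{\frac12K\tau\langle\eta\rangle^{2\alpha}}|\hat f(t,\eta)|
  \le Me^{2K}e^{-\frac12K\tau\langle\eta\rangle^{2\nu}},
\]
and the right hand side is square integrable in $\eta$.
\end{proof}

\appendix

\section{The Bobylev identity for weak solutions}\label{app:bobylev}

\begin{proof}[Proof of Proposition~\ref{prop:bobylev}]
The velocity increment in a collision is
\[
  v'-v=\begin{cases}
  -\sin^2\frac\theta2\,(v-v_*)+\frac12|v-v_*|\sin\theta\;\omega, & d\ge2,\\[2pt]
  -(1-\cos\theta)\,v-v_*\sin\theta\;\omega, & d=1 .
  \end{cases}
\]
Put $r:=|v|+|v_*|$. In both cases $|v'-v|\le\theta r$ and, because $\omega$ has
mean zero, $|\int(v'-v)\dd\omega|\le\theta^2r$. By Taylor's formula,
\begin{equation}\label{eq:taylor}
  \Bigl|\int\bigl(\varphi(v')-\varphi(v)\bigr)\dd\omega\Bigr|
  \le\theta^2\bigl(r\|\nabla\varphi\|_{L^\infty}
  +r^2\|D^2\varphi\|_{L^\infty}\bigr).
\end{equation}

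Fix $\eta\ne0$ and let $e_\eta(v):=e^{-2\pi\I v\cdot\eta}$. Choose
$\chi\in\mathcal C_0^\infty(\R^d)$ equal to one near the origin. The functions
$\chi(\cdot/n)e_\eta$, $n\ge1$, are bounded in $\mathcal C^2$ and converge
pointwise to $e_\eta$. Insert them in \eqref{eq:weak}. By \eqref{eq:taylor},
\eqref{eq:integrable} and the bounds on mass and energy, dominated convergence
applies and gives
\begin{equation}\label{eq:integrated}
  \hat f(t,\eta)=\hat f_0(\eta)
  +\int_0^t\int_0^{\pi/2}B(\theta)J(\tau,\theta)\dd\theta\dd\tau,
\end{equation}
where
\[
  J(\tau,\theta):=\int_{\R^{2d}}f(\tau,v)f(\tau,v_*)
  \int\bigl(e_\eta(v')-e_\eta(v)\bigr)\dd\omega\dd v\dd v_* .
\]
Moreover $|J(\tau,\theta)|\le C\theta^2$, with $C$ depending only on $\eta$, $M$
and $E$.

Next we claim that, for each $\theta$,
\begin{equation}\label{eq:exchange}
  \int e_\eta(v')\dd\omega=\int e_{\eta^+}(v)\,e_{\eta^-}(v_*)\dd\omega .
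\end{equation}
For $d=1$ this is immediate from $\eta v'=\eta^+v+\eta^-v_*$. For $d\ge2$ and
$v\ne v_*$, the phases on the two sides are
\[
  \eta\cdot v'=\eta\cdot\frac{v+v_*}2+\frac{|v-v_*|}2\,\eta\cdot\sigma,\qquad
  \eta^+\cdot v+\eta^-\cdot v_*
  =\eta\cdot\frac{v+v_*}2+\frac{|\eta|}2\,(v-v_*)\cdot\sigma .
\]
In the first, $\sigma$ is uniformly distributed over the unit vectors making the
angle $\theta$ with $v-v_*$, and in the second over those making the angle
$\theta$ with $\eta$. A reflection which exchanges the directions of $v-v_*$ and
$\eta$, applied to $\sigma$, turns one integral into the other. (If the
directions coincide, so do the integrals.) This proves \eqref{eq:exchange}, and
hence
\begin{equation}\label{eq:J}
  J(\tau,\theta)=\int\bigl(\hat f(\tau,\eta^+)\hat f(\tau,\eta^-)
  -M\hat f(\tau,\eta)\bigr)\dd\omega .
\end{equation}

By \eqref{eq:integrated}, $\hat f(\cdot,\eta)$ is continuous for each
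$\eta\ne0$, and $\hat f(\cdot,0)=M$. Since
$|\nabla_\eta\hat f|\le2\pi\int|v|f\dd v\le\pi(M+E)$ for all times, $\hat f$ is
jointly continuous. Then \eqref{eq:J} shows that $J$ is continuous in $\tau$. By
dominated convergence, so is $\int_0^{\pi/2}B(\theta)J(\tau,\theta)\dd\theta$.
We may therefore differentiate \eqref{eq:integrated}, which gives
\eqref{eq:bobylev}.
\end{proof}

\end{document}
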